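# Geodesic clustering of zeros of Eisenstein series by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo Santana, Cornelissen and Ringeling showed that the zeros of Eisenstein series for a congruence group cluster on finitely many geodesic segments as the weight $k$ grows. We deduce this from one short rescaling lemma, without potential theory or truncation estimates. The same lemma gives the optimal rate $O(1/k)$ on the modular surface.

We also settle a boundary question that the original proof passes over. The limit in the closed fundamental domain always exists, and their formula for it is correct once the two vertical sides are identified. Without that identification the formula can fail, as we show by an example.

## 1. Introduction

Throughout, $k\ge4$ is even, $\Gamma$ is a congruence group of level $N$, and $G$ is its image in $\mathrm{SL}_2(\mathbb Z/N)$. The closed fundamental domain is
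$$D=\{z\in\mathbb H:\ |z|\ge1,\ |\mathrm{Re}\,z|\le\tfrac12\}.$$
Let $\mathbb I$ be the set of nonzero vectors in $\mathbb Z^2$ up to sign. For $v=(m,n)$ put $v(z)=mz+n$ and $\langle(a,b),v\rangle=an-bm$. For $\xi\in(N^{-1}\mathbb Z/\mathbb Z)^2$, the Eisenstein series of [CCR] is
$$\sum_{g\in G}\sum_{v\ne0}\frac{e^{2\pi i\langle\xi g,v\rangle}}{v(z)^k}=\sum_{v\in\mathbb I}\frac{c^\xi_\Gamma(v)}{v(z)^k},\qquad c^\xi_\Gamma(v)=2\sum_{g\in G}\cos 2\pi\langle\xi g,v\rangle .$$
The coefficients are the Kluyver sums of [CCR].

Let $\mathcal C$ be the finite set of coefficient functions obtained from all $\xi$ and all $\mathrm{SL}_2(\mathbb Z)$-conjugates of $\Gamma$. Since the pairing is invariant, $\mathcal C$ consists of the functions $v\mapsto c^\xi_\Gamma(v\gamma)$ with $\gamma\in\mathrm{SL}_2(\mathbb Z)$. Let $Z_k\subset\mathbb H$ be the union of the zero sets of the corresponding series.

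For $c\in\mathcal C$, let $\kappa_c$ be the least $j\ge1$ with $c(0,j)\ne0$. It exists because $c(0,N)=2|G|$. Put $\kappa_\Gamma=\max_c\kappa_c$ and
$$I_c=\{v:\ c(v)\neq0,\ \|v\|^2\le2\kappa_c^2\},\qquad J_c=\{v:\ c(v)\neq0,\ \|v\|^2\le7\kappa_c^4\},$$
$$X=\bigcup_{c\in\mathcal C}\ \bigcup_{v\ne w\in I_c}\{z\in D:\ |v(z)|=|w(z)|\le|u(z)|\text{ for all }u\in J_c\}.$$

### Previous work

In level one the zeros in $D$ lie on the unit circle [RS]. For newform Eisenstein series, Brazelton and Jakicic [BJ] found many zeros within $O(1/k)$ of vertical lines.

The main theorem of [CCR], the clustering theorem, makes two assertions for every $\Gamma$:

1. $Z_k\cap D$ converges in Hausdorff distance to a finite union of geodesic segments.
2. The limit is $X$.

The proof first bounds the height of the zeros by truncation estimates [CCR, §5]. It then studies $k^{-1}\log|E_k|$ and applies a theorem of Sokal [S, Theorem 3.2], which rests on normal families of harmonic functions [CCR, §7]. This gives no rate of convergence. Rates are obtained there by a separate analysis for $\Gamma(N)$ with $N$ odd. I know of no other proof of the clustering theorem.

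### Results

Put $R=\mathrm{diag}(-1,1)$. Call $\Gamma$ *symmetric* if $R\Gamma R$ is $\mathrm{SL}_2(\mathbb Z)$-conjugate to $\Gamma$. The groups $\Gamma(N)$, $\Gamma_1(N)$, $\Gamma_0(N)$, the theta group, and their conjugates are all symmetric.

**Theorem 1.** *Let $\Gamma$ be any congruence group, and let $k\to\infty$.*

- *(a) $X$ is a finite union of geodesic segments. It is unchanged if $J_c$ is replaced by $I_c$.*
- *(b) Every $z\in Z_k\cap D$ satisfies $\mathrm{Im}\,z\le\kappa_\Gamma+O(1/k)$.*
- *(c) The images of $Z_k\cap D$ and $X$ in $\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$ are at Hausdorff distance $O(1/k)$.*
- *(d) If $\Gamma$ is symmetric, then $Z_k\cap D$ and $X$ are themselves at Hausdorff distance $O(1/k)$.*

As in [CCR], a point counts as a segment. Section 2 proves Theorem 1 and replaces the whole argument described above. The rate in (c) and (d) is new for general groups.

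Rescaling to an exponential sum appears in the work of Biskup et al. on partition function zeros [B]. Rescaling about moving centres is familiar from Zalcman's lemma [Z]. No result of these papers or of [CCR] is used here.

The proof in [CCR] finds the limit in an open set and then intersects it with $D$. That step needs an argument, because zeros may approach a side of $D$ from outside only. Mirror symmetry supplies one, as in (d). The mirror identity is stated for all groups in [CCR, §4.1], but in general it relates $\Gamma$ to $R\Gamma R$. The next two theorems, which are new, settle the general case.

**Theorem 2.** *For every $\Gamma$, the sets $Z_k\cap D$ converge in Hausdorff distance to a finite union $X'\subseteq X$ of geodesic segments. The sets $X'$ and $X$ agree off the vertical sides of $D$, and they coincide when those sides are identified.*

**Theorem 3.** *There is a congruence group with $X'\ne X$.*

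Thus assertion 1 is proved as stated. Assertion 2 is proved with the sides identified, and this qualification cannot be removed in general.

## 2. The short proof

Let $c:\mathbb I\to\mathbb C$ be bounded and not identically zero. Put $E_k(z)=\sum_v c(v)v(z)^{-k}$, and let $Z_k(c)$ be its zero set.

Call $v$ *minimal at $z$* if it minimises $|v(z)|$ among the vectors with $c(v)\neq0$. Let $Y(c)$ be the set of points with at least two minimal vectors.

On a compact subset of $\mathbb H$ we have $|v(z)|\asymp\|v\|$, so only finitely many vectors are minimal anywhere on it. Hence $Y(c)$ is closed, and off $Y(c)$ the minimal vector is locally constant.

We use two textbook facts.

- **Hurwitz.** If holomorphic functions $f_k$ converge locally uniformly to $f\not\equiv0$, then every zero of $f$ is a limit of zeros of the $f_k$.
- **Hadamard.** A zero-free entire function of exponential type has the form $ae^{bt}$.

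**Lemma.** *Let $K\subset\mathbb H$ be compact. As $k\to\infty$, every point of $K\cap(Z_k(c)\cup Y(c))$ lies within $O(1/k)$ of both $Z_k(c)$ and $Y(c)$, uniformly.*

*Proof.* Take any sequence $z_k$ of such points, along weights tending to infinity. It suffices to prove the bound along a subsequence.

We may assume that $z_k\to z_0$ and that the set of minimal vectors at $z_k$ is independent of $k$. Fix $u$ in this set. For each $v$ with $c(v)\ne0$, the numbers $(u(z_k)/v(z_k))^k$ lie in the closed unit disc. By a diagonal argument we may assume that they converge, say to $a_v$. Note that $a_u=1$.

For $v=(m,n)$ put $\lambda_v=m/v(z_0)$. We have
$$v(z_k+t/k)=v(z_k)\Big(1+\frac tk\,\frac m{v(z_k)}\Big),\qquad \Big|\frac m{v(z_k)}\Big|\le\frac1{\mathrm{Im}\,z_k}.$$
Hence, uniformly for bounded $t\in\mathbb C$,
$$\Big(\frac{u(z_k)}{v(z_k+t/k)}\Big)^k\longrightarrow a_ve^{-\lambda_vt}.\tag{1}$$
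The left side is $O(|u(z_k)/v(z_k)|^4)=O(\|v\|^{-4})$, which is summable. Therefore, locally uniformly,
$$u(z_k)^kE_k(z_k+t/k)\longrightarrow f(t)=\sum_vc(v)a_ve^{-\lambda_vt}.\tag{2}$$

If $a_v\ne0$, then $|v(z_0)|=|u(z_0)|$, so the sum is finite. Its exponents are distinct: equal exponents force proportional vectors, and equal values of $|v(z_0)|$ then force the ratio $\pm1$.

Some $w\ne u$ has $a_w\ne0$. If $z_k\in Y(c)$, take a second minimal vector. Otherwise the $z_k$ are zeros, so $f(0)=0$ and $f$ has more than one term.

*There is a zero nearby.* Distinct exponentials are linearly independent, so $f$ is not of the form $ae^{bt}$. By Hadamard it has a zero $\tau$. By Hurwitz, $E_k$ has a zero $z_k+(\tau+o(1))/k$.

*There is a point of $Y(c)$ nearby.* Choose $t$ with $|a_we^{-\lambda_wt}|>|e^{-\lambda_ut}|$. By (1), for large $k$ the vector $u$ is not minimal at $z_k+t/k$. It is minimal at $z_k$, so the segment joining these two points meets $Y(c)$. ∎

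**Proof of Theorem 1.** Put $Y=\bigcup_{c\in\mathcal C}Y(c)$. For $z\in D$ and $v=(m,n)$,
$$|v(z)|^2\ge m^2-|mn|+n^2\ge\tfrac12\|v\|^2.\tag{3}$$

(a) A minimal vector at $z\in D$ satisfies $|v(z)|\le\kappa_c$, so it lies in $I_c$ by (3). Minimality can therefore be tested against $I_c$, or against $J_c\supseteq I_c$. Thus $X=Y\cap D$.

For $v\ne w$, the function $|v(z)|^2-|w(z)|^2$ is a nonzero real combination of $|z|^2$, $\mathrm{Re}\,z$ and $1$. So each equation in the definition of $X$ defines a geodesic or the empty set, and each inequality defines a hyperbolically convex set. Since $D$ is convex, every nonempty piece of $X$ is a segment. Of two minimal vectors, one has $m\ne0$, so $\mathrm{Im}\,z\le\kappa_\Gamma$ on $X$.

(b) Let $z\in Z_k(c)\cap D$. Put $\kappa=\kappa_c$ and $r=\min(\mathrm{Im}\,z,\kappa+1)$. Every $v\ne(0,\kappa)$ with $c(v)\ne0$ has $|v(z)|\ge r$. Hence
$$|c(0,\kappa)|\,\kappa^{-k}\le r^{4-k}\sum_v|c(v)|\,|v(z)|^{-4}.$$
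The sum is bounded on $D$ by (3). So $(r/\kappa)^{k-4}=O(1)$, which gives $r\le\kappa+O(1/k)$. For large $k$ this also forces $r=\mathrm{Im}\,z$.

(c) By (a) and (b), the sets $X$ and $Z_k\cap D$ lie in one compact set for large $k$. Euclidean and hyperbolic distances are comparable near that set. By the Lemma, every point of $X$ is within $O(1/k)$ of $Z_k$, and every point of $Z_k\cap D$ is within $O(1/k)$ of $Y$.

For $\gamma\in\mathrm{SL}_2(\mathbb Z)$, the ratio $v(\gamma z)/(v\gamma)(z)$ is independent of $v$. Thus $Z_k$ and $Y$ are $\mathrm{SL}_2(\mathbb Z)$-invariant, and (c) follows.

(d) We have $\overline{v(-\bar z)}=(vR)(z)$ and $c^\xi_\Gamma(vR)=c^{\xi R}_{R\Gamma R}(v)$. So for symmetric $\Gamma$, the sets $Z_k$ and $Y$ are also invariant under $z\mapsto-\bar z$. They are then invariant under the reflection group that has each half of $D$ as a chamber. Folding $\mathbb H$ onto a chamber does not increase distances. The nearby points found in (c) can therefore be taken in $D$. ∎

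**Remark.** If $c$ never vanishes, then $Y(c)\cap D$ is the lower arc of $D$. This applies to $\xi=0$ for every group, and to all $\xi$ for $\Gamma(N)$ with $4\nmid N$. In particular $X$ always contains the arc. The valence formula allows only $O(k)$ zeros in $D$, so the rate $1/k$ is optimal.

## 3. The vertical sides: proof of Theorem 2

This section is needed only for non-symmetric groups with the sides left unidentified.

Call $z_0\in D$ *good* for $c$ if its distance to $Z_k(c)\cap D$ tends to $0$. Call it *bad* if that distance is bounded below for large $k$. The good points form a closed set.

By the Lemma, points outside $Y(c)$ are bad, and points of $Y(c)$ interior to $D$ are good. The lower arc is good for $\xi=0$, by Theorem 1(d) in level one.

We will show that every remaining point of a vertical side is good or bad, and that the good ones add only finitely many segments. Let $X'$ be the set of points good for some $c\in\mathcal C$. Compactness then gives $Z_k\cap D\to X'$, and Theorem 1(c) gives the assertion about identified sides.

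**Reduction to two vectors.** Fix $c$ and a side $\mathrm{Re}\,z=x_0=\pm\frac12$, and write $y=\mathrm{Im}\,z$. Let $z^*=2x_0-\bar z$, and define $v^*\in\mathbb I$ by $v^*(z)=\pm\overline{v(z^*)}$. On the side, $|v(z)|^2$ is an affine function of $y^2$, and this function determines the pair $\{v,v^*\}$.

Let $z_0\in Y(c)$ lie on the side, above the corner. If it is a limit of points of $Y(c)$ interior to $D$, it is good. Otherwise a single vector $v$ is minimal on an open half-disc at $z_0$. For any other $w$ minimal at $z_0$, the geodesic $|v|=|w|$ passes through $z_0$ and misses the half-disc. So it is the vertical line, and $w=v^*$.

It remains to treat the finitely many bounded open intervals $L$ of the side on which the minimal vectors are exactly a pair $v\ne v^*$. At $z_0\in L$ we have $\lambda_v-\lambda_{v^*}=2\,\mathrm{Re}\,\lambda_v\neq0$. If zeros $z_k$ tend to $z_0$, then $f(0)=0$ in (2) gives
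$$\big(v(z_k)/v^*(z_k)\big)^k\longrightarrow-c(v)/c(v^*).\tag{4}$$

If $|c(v)|\ne|c(v^*)|$, then (4) puts all such zeros eventually on one fixed side of the line. So $L$ is entirely good or entirely bad.

**Coefficients of equal size.** Suppose $c(v^*)=\varepsilon c(v)$ with $\varepsilon=\pm1$. Put $d(w)=c(w^*)-\varepsilon c(w)$. Then $d(w^*)=-\varepsilon d(w)$, and
$$\overline{E_k(z^*)}-\varepsilon E_k(z)=\sum_wd(w)w(z)^{-k}.\tag{5}$$

If $d=0$, the zeros are symmetric about the line and $L$ is good. Otherwise, cut $L$ at finitely many points into maximal open intervals on which the vectors minimal for $d$ form a fixed pair $w,w^*$, possibly with $w=w^*$.

Let $z_0$ lie in one of these intervals, and let $z=z_k\to z_0$ be zeros of $E_k$. By (4), the real numbers $t_k=k(z^*-z)$ tend to $0$. Consequently
$$\overline{w^*(z)}^{\,k}\sim w(z)^k,\qquad \overline{v(z)}^{\,k}\sim-\varepsilon\, v(z)^k.\tag{6}$$

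We compute $v(z)^kE_k(z^*)$ in two ways. By (2), (4) and convergence of derivatives, it equals
$$t_k\big(-2c(v)\,\mathrm{Re}\,\lambda_v+o(1)\big).$$
Alternatively, keep the minimal terms in (5) and use (6). This shows that it equals
$$-2\varepsilon\delta\, d(w)\,\mathrm{Re}\big[(v(z)/w(z))^k\big]+o\big(|v(z)/w(z)|^k\big),$$
where $\delta=\frac12$ if $w=w^*$ and $\delta=1$ otherwise. Hence
$$t_k=A\,|v(z)/w(z)|^k(\cos\theta_k+o(1)),\qquad\theta_k=k\arg\big(v(z)/w(z)\big).\tag{7}$$
Here $A$ is real and nonzero, with constant sign along the interval. The sign of $t_k$ says on which side of the line the zero lies.

*Case 1: one of $w,w^*$, say $w$, is proportional to $v$.* Then $\cos\theta_k=1$. By (7), the interval is entirely good or entirely bad.

*Case 2: neither is proportional to $v$.* Apply (2) with the constant centre $z_0$. The zeros of $f$ are $\tau+\pi ij/\mathrm{Re}\,\lambda_v$ for $j\in\mathbb Z$. Along a further subsequence, the corresponding zeros of $E_k$ satisfy
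$$\theta_k\to\theta+\pi j(1-\rho)\pmod{2\pi},\qquad \rho=\mathrm{Re}\,\lambda_w/\mathrm{Re}\,\lambda_v,$$
with $\theta$ independent of $j$.

If $w=w^*$, then $\rho=0$ and $\varepsilon=-1$, and (6) gives $\theta\in\pi\mathbb Z$. The limiting cosines alternate between $1$ and $-1$.

If $w\ne w^*$, write $\lambda_v^{-1}=\alpha+iy$ and $\lambda_w^{-1}=\beta+iy$. The real constants $\alpha,\beta$ satisfy $\beta\ne0,\pm\alpha$, so
$$\rho=\frac{\beta(\alpha^2+y^2)}{\alpha(\beta^2+y^2)}$$
is not constant. Thus $\rho\notin\mathbb Z$ for a dense set of $z_0$. At these points the limiting cosines again take both strictly positive and strictly negative values.

By (7), there are then zeros tending to $z_0$ from both sides. This holds along a subsequence of any sequence of weights, so $z_0$ is good. By closedness, the whole interval and its endpoints are good.

Finally, two adjacent intervals cannot both fall under Case 1, since only the shortest multiple of $v$ in the support of $d$ can be minimal. So every cut point is good. ∎

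## 4. A counterexample: proof of Theorem 3

We construct a group for which, at a certain height, (4) pushes the zeros of every series to the left.

### The group

Choose primes $p\equiv q\equiv1\pmod{12}$ with $q>600$ and $p>600q$. Put $P=pq$. Identify $(m,n)$ with $m+ni$, so that $\langle\xi,v\rangle=\mathrm{Im}(\bar\xi v)$. For $r,s\in\mathbb Z/4$ and $t\in\mathbb Z/6$, define a map of $\mathbb Z[i]/144$ by
$$h_{r,s,t}(\eta)=i^r\eta+\mu\,\overline{i^r\eta},\qquad\mu=36(1+i)s+24t.$$
Since $12\mid\mu$, these maps have determinant $1$, and composing two of them adds or subtracts their parameters $\mu$. They form a group of order $96$ on which $(-1)^s$ and $(-1)^t$ are characters.

Let $\Gamma$ consist of the matrices in $\Gamma_0(P)$ that act on row vectors modulo $144$ as some $h_{r,s,t}$, and whose upper left entry $\alpha$ satisfies
$$\Big(\frac\alpha p\Big)=(-1)^s,\qquad\Big(\frac\alpha q\Big)=(-1)^t.$$
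This group contains $-1$. Its level is exactly $144P$, since it contains $\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)$ only when $144P\mid j$.

### The coefficients

Write $\xi=\eta/144+\xi_p+\xi_q$, where $\eta\in\mathbb Z[i]$ and $\xi_\ell=(A_\ell,A_\ell')/\ell$. For $\ell\in\{p,q\}$ and $\nu\in\mathbb Z/2$, put
$$B_\ell^\nu(v)=\sum_b\Big(\frac\alpha\ell\Big)^\nu e^{2\pi i\langle\xi_\ell b,v\rangle},\qquad b=\begin{pmatrix}\alpha&\beta\\0&\alpha^{-1}\end{pmatrix}\in\mathrm{SL}_2(\mathbb F_\ell).$$
Summing over $\beta$ leaves a Ramanujan sum or a quadratic Gauss sum. For $v=(m,n)$ this gives the following facts.

- If $\ell\nmid A_\ell m$, then $B_\ell^0(v)=B_\ell^1(v)=0$. Otherwise $B^0_\ell(v)\ne0$.
- If $\ell\mid m$ and $\ell\nmid A_\ell n$, then $|B_\ell^0(v)|=\ell$ and $|B_\ell^1(v)|=\ell^{3/2}$.
- If $\ell\mid v$, then $B^1_\ell(v)=0$.

Put $c=c^\xi_\Gamma$, and write $\eta v=U+iV$ and $\bar\eta v=U'+iV'$. Then
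$$\tfrac1{144}\langle h_{0,s,t}(\eta),v\rangle=\frac{V'}{144}+\frac{s(V-U)}4+\frac{tV}6.$$
Sum over $s$ and $t$, and then replace $\eta$ by $i^r\eta$ and sum over $r$. We find $c(v)=0$ unless $U\equiv V\pmod2$, in which case
$$\frac{c(v)}{24}=B_q^U(v)\Big([3\mid V]\cos\frac{2\pi V'}{144}\,B_p^{(U-V)/2}(v)+[3\mid U]\cos\frac{2\pi U'}{144}\,B_p^{(U+V)/2}(v)\Big).\tag{8}$$
A bracket equals $1$ if its condition holds and $0$ otherwise.

Consider a member $(m,n)\mapsto c((m,n)\gamma)$ of $\mathcal C$. Put $u=(0,1)\gamma$, a primitive vector. The invariant $\kappa$ of this member is the least $j\geq1$ with $c(ju)\ne0$. From now on, $U,V,U',V'$ denote the coordinates of $\eta u$ and $\bar\eta u$. These two Gaussian integers are divisible by the same power of $1+i$.

### Step 1: always $\kappa\le12P$

Assume $\kappa>11P$. If $B_\ell^0(u)\ne0$ for $\ell=p$ or $q$, then (8) gives $c((144P/\ell)u)\neq0$, a contradiction. So $\ell\nmid A_\ell$ for both primes, and the first coordinate of $u$ is prime to $P$. In particular $P\mid\kappa$.

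Whenever $6(1+i)\mid j\eta u$, formula (8) makes $c(jPu)$ a nonzero multiple of the sum of its two cosines. For such $j$,
$$c(jPu)=0\iff j(U'+V')\ \text{ or }\ j(U'-V')\equiv72\pmod{144}.\tag{9}$$

If $(1+i)\nmid\eta u$, then $U'\pm V'$ are odd. Taking $j=12$ gives $\kappa=12P$.

Suppose instead that $(1+i)\mid\eta u$. Then $3\nmid\eta$, since otherwise (9) gives $c(8Pu)\neq0$. As $3$ is prime in $\mathbb Z[i]$, it divides at most one of $U'\pm V'$. Taking $j=6$ gives a sign $\sigma$ with
$$U'+\sigma V'\equiv12\pmod{24}.$$
The right side of (9) now fails for $j=12$ and for $j=3$. Hence $\kappa=12P$ again.

In this second case $U'$ and $V'$ are odd. Otherwise $2(1+i)\mid\eta u$, and (9) would give $c(3Pu)\ne0$. So they are prime to $6$, and
$$U'V'\equiv-\sigma\pmod{12}.\tag{10}$$

### Step 2: neighbouring coefficients decrease

**Claim.** *Suppose that $\kappa>11P$, $\langle v,u\rangle=1$, $w=v+Pu$ and $c(v)c(w)\ne0$. Then $|c(v)|>|c(w)|$.*

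Both $\eta v$ and $\eta w$ are divisible by $1+i$. Hence so is $\eta u$, and so is $\eta$, because $v,u$ form a basis. By Step 1, $1+i$ divides each of $\eta$ and $\eta u$ exactly once.

Thus both coordinates of $\eta$ are odd, and $\bar\eta^2\equiv-\eta^2\pmod{16}$. Also $\bar\eta\equiv\eta^3\pmod3$, so $\bar\eta^2\equiv|\eta|^2\eta^2\pmod3$. Multiply these two congruences for $\bar\eta^2$ by $u^2$, take imaginary parts, and use (10). We obtain
$$UV\equiv\sigma\pmod4,\qquad UV\equiv-\sigma|\eta|^2\pmod3.\tag{11}$$

Write $\eta v=U_1+iV_1$ and $\eta w=U_2+iV_2$. By (8), $3$ divides both $U_1V_1$ and $U_2V_2$. Modulo $3$ we also have
$$U_1V_2-U_2V_1\equiv|\eta|^2\not\equiv0,\qquad \eta u\equiv\eta w-\eta v.$$
There are therefore two possibilities.

- Of the four coordinates, exactly $V_1$ and $U_2$ are divisible by $3$. Then $UV\equiv-|\eta|^2$, so $\sigma=1$.
- Exactly $U_1$ and $V_2$ are divisible by $3$. Then $UV\equiv|\eta|^2$, so $\sigma=-1$.

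In both cases (8) has a single term for each of $v$ and $w$. The superscripts of $(B_p,B_q)$ for $v$ are
$$(\nu,\nu')=\big(\tfrac12(U_1-\sigma V_1),\,U_1\big).$$
By (11), $\frac12(U+\sigma V)$ is odd. So the superscripts for $w$ are
$$\big(\tfrac12(U_2+\sigma V_2),\,U_2\big)\equiv(\nu+\nu'+1,\ \nu'+1)\pmod2.$$

Neither pair is $(0,0)$ modulo $2$. That would mean $2(1+i)$ divides $\eta v$ or $\eta w$, whereas $v$ and $w$ are primitive. So the pairs for $v$ and $w$ are $(1,1)$ and $(1,0)$, or else $(1,0)$ and $(0,1)$.

The $B$-factors therefore contribute $\sqrt q$ or $\sqrt{p/q}$ to $|c(v)/c(w)|$, and both numbers exceed $24$. A nonzero cosine in (8) has absolute value at least $\sin(\pi/72)>1/24$. This proves the Claim.

### Step 3: the situation of the Claim occurs

Take $\eta=7+5i$ and $\xi_\ell=(1/\ell,0)$. Choose $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with
$$\gamma\equiv1\pmod{144},\qquad\gamma\equiv\begin{pmatrix}0&1\\-1&0\end{pmatrix}\pmod P.$$
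Then $P\mid\kappa$. Modulo $144$ we have $\eta u\equiv-5+7i$ and $\bar\eta u\equiv5+7i$.

The coefficient $c(jPu)$ vanishes for $3\nmid j$ because of the brackets in (8). It vanishes for $j=3,9$ because $B_q^1=0$, and for $j=6$ by (9). So $\kappa=12P$.

Let $v=(1,P)\gamma$ and $w=(1,2P)\gamma$. Both are congruent to $(0,1)$ modulo $P$. Modulo $12$,
$$\eta v\equiv2,\qquad\bar\eta v\equiv2i,\qquad\eta w\equiv9+7i,\qquad\bar\eta w\equiv5+9i.$$
Formula (8) gives $c(v)c(w)\ne0$.

### Conclusion

Choose $y>0$ with $y^2$ irrational and $143P^2<y^2<143.75P^2$. Put $z_0=-\frac12+iy$.

For the series of Step 3, the coefficient of $(1,n)$ vanishes unless $P\mid n$. At the point $-\frac32P+iy$, the vectors $(1,P)$ and $(1,2P)$ give the value $\sqrt{y^2+P^2/4}$. This is less than both $12P$ and $2y$, so both vectors are minimal. Since $Y$ is invariant under integer translations, $z_0\in Y\cap D=X$.

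Now let $c'\in\mathcal C$ be any function with $z_0\in Y(c')$. Since $y^2$ is irrational, there are exactly two minimal vectors at $z_0$, and they are mirror images. Write them as $(m,n)$ and $(m,n')$ with $m>0$ and $n<n'$. Then
$$m^2y^2+\tfrac14(n'-n)^2\le\kappa_{c'}^2\le144P^2.$$
This forces $m=1$, $n'-n<2P$ and $\kappa_{c'}>11P$.

Write $c'(v)=c(v\gamma)$ as before. By Step 1 and (8), the first coordinates of $(1,n)\gamma$ and $(1,n')\gamma$ are divisible by $P$, while that of $u$ is prime to $P$. Hence $n'=n+P$, and the Claim gives $|c'(1,n)|>|c'(1,n')|$.

By (4), for large $k$ all zeros of this series near $z_0$ satisfy $|z+n|>|z+n'|$, that is, $\mathrm{Re}\,z<-\frac12$. So $z_0$ is bad for every member of $\mathcal C$, and $z_0\in X\setminus X'$. ∎

## References

[B] M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks, R. Kotecký, *Partition function zeros at first-order phase transitions: a general analysis*, Comm. Math. Phys. 251 (2004); arXiv:math-ph/0304007.

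[BJ] T. Brazelton, V. Jakicic, *Zeros of newform Eisenstein series on $\Gamma_0(N)$*, arXiv:1709.03633.

[CCR] S. Carrillo Santana, G. Cornelissen, B. Ringeling, *Geodesic clustering of zeros of Eisenstein series for congruence groups*, arXiv:2509.16108.

[RS] F. K. C. Rankin, H. P. F. Swinnerton-Dyer, *On the zeros of Eisenstein series*, Bull. London Math. Soc. 2 (1970), 169–170.

[S] A. D. Sokal, *Chromatic roots are dense in the whole complex plane*, Combin. Probab. Comput. 13 (2004); arXiv:cond-mat/0012369.

[Z] L. Zalcman, *A heuristic principle in complex function theory*, Amer. Math. Monthly 82 (1975), 813–817.
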